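# The isovariant Borsuk–Ulam conjecture is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wasserman conjectured in 1991 that, for every compact Lie group, an isovariant map between representations cannot decrease the codimension of the fixed subspace. We show that this fails for every compact Lie group with nonabelian identity component, including $SO(3)$ and $SU(2)$. For all other groups we give a necessary and sufficient condition, which is a finite linear program. We also complete the classification of the groups with Bartsch's weak Borsuk–Ulam property.

## 1. Introduction

A continuous $G$-map $f$ is *isovariant* if $G_{f(x)}=G_x$ for all $x$. A compact Lie group $G$ is a *Borsuk–Ulam group* if the existence of an isovariant map $V\to W$ between representations implies
$$\dim V-\dim V^G\le \dim W-\dim W^G. \tag{1}$$
For the group of order two this is the Borsuk–Ulam theorem. Wasserman [W] conjectured that every compact Lie group is a Borsuk–Ulam group.

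**Previous results.** Wasserman proved (1) for tori and groups of prime order. He also showed that Borsuk–Ulam groups are closed under extensions and quotients, so they include all solvable groups. Nagasaki and Ushitaki [NU] added the groups $PSL(2,q)$, and Sumi [S1, S2] added further finite groups.

For arbitrary $G$, Nagasaki [N1, N2] proved that (1) holds after multiplying the left side by a positive constant. Lower bounds for the best constant $c_G$ are given in [N3, N4]; for example, $c_{SU(3)}\ge 26/27$. To my knowledge, no counterexample was known, and the conjecture was undecided for every nonabelian connected group.

**Theorem A.** *Let $G$ be a compact Lie group whose identity component $G_0$ is nonabelian. There are unitary representations $V,W$ with $V^G=W^G=0$ and $\dim V>\dim W$, and an isovariant map $V\to W$. In particular, a connected compact Lie group is a Borsuk–Ulam group if and only if it is a torus.*

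For a function $f$ on a finite group, let $\bar f(H)$ be its average over a subgroup $H$.

**Theorem B.** *A compact Lie group $G$ is a Borsuk–Ulam group if and only if $G_0$ is a torus and $F=G/G_0$ satisfies the following condition.*

(LP) *If $f:F\to\mathbb R$ is a class function with $\bar f(H)\ge \bar f(K)$ for all $H\lhd K\le F$ with $[K:H]$ prime, then $f(1)\ge\bar f(F)$.*

The sufficiency is elementary and underlies the earlier positive results. The necessity is new. We do not decide whether every finite group satisfies (LP).

A group has the *weak Borsuk–Ulam property* if, for equivariant maps of unit spheres $S(V)\to S(W)$ with $V^G=W^G=0$, the dimension of $V$ is bounded in terms of the dimension of $W$. Tori have this property. Bartsch [Ba] proved that finite $p$-groups have it, and that every group with it is an extension of a finite $p$-group by a normal torus. Nagasaki [N5] showed that the only abelian groups with it are tori and finite abelian $p$-groups. We settle the remaining cases.

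**Theorem C.** *A compact Lie group has the weak Borsuk–Ulam property if and only if it is a torus or a finite $p$-group.*

**Method.** The strategy comes from Greenlees's work on toral $G$-spectra [G, §§9–11]. He isolates a family of subgroups by an idempotent of the Burnside ring. He then detects maps on the maximal torus by a transfer with invertible Euler characteristic, and descends to $G$ through the normalizer of the torus.

We develop an unstable, nonlinear version of this detection and descent. Isovariant maps cannot be averaged, so Lemma 2.1 glues them instead, at a negligible cost in dimension. Manifolds whose fixed sets have Euler characteristic one then reduce the problem to *toral* groups, meaning groups whose identity component is a torus. We use the strategy of [G], but not its theorems.

The counterexamples come from Adams operations. If $L$ is a character and $m_1,\dots,m_k$ are pairwise coprime, then
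$$kL\to L\oplus L^{m_1}\oplus\dots\oplus L^{m_k},\qquad z\mapsto\Big(\sum_i z_i,\ z_1^{m_1},\dots,z_k^{m_k}\Big) \tag{2}$$
is isovariant. Indeed, if exactly one $z_i$ is nonzero, the first coordinate detects the isotropy. If at least two are nonzero, coprimality does.

We extend (2), up to a small error, to any representation $\rho$ of any $G$, with $L^m$ replaced by the virtual representation $\psi^m\rho$. For the 3-dimensional representation of $SO(3)$ and $m>1$, the virtual representation $\psi^m\rho$ has dimension 3 and contains the trivial representation once. These trivial summands accumulate as $k$ grows, and they violate (1).

**Conventions.** Groups are compact Lie groups, and subgroups are closed. Induction on a group means lexicographic induction on its dimension and its number of components. Representations are unitary, and their dimensions are complex dimensions. Put $G_s=[G_0,G_0]$ and $R_{\mathbb Q}(G)=R(G)\otimes\mathbb Q$. We write $\alpha\ge\beta$ if all multiplicities in $\alpha-\beta$ are nonnegative. The character of $\psi^m\rho$ is $g\mapsto\operatorname{tr}\rho(g^m)$.

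We use these standard facts [Br, I]:

- the slice and tubular neighbourhood theorems, and finiteness of orbit types in a representation;
- closed smooth $G$-manifolds embed in representations and have finite $G$-CW structures;
- every representation of a subgroup is contained in the restriction of a representation of $G$.

The isotropy groups of all the spheres $S(nV)$, $n\ge1$, form finitely many conjugacy classes. This is because the stabilizer of a tuple depends only on its span.

## 2. Gluing isovariant maps

Write $V\rightsquigarrow W$ if there is an isovariant map $V\to W$. This relation is transitive and is preserved by direct sums and by pullback along homomorphisms. It holds for linear inclusions.

Let $X$ be an invariant open subset of a representation sphere. A *family $V\to W$ over $X$* is a continuous $G$-map $F:X\times V\to W$ such that
$$G_x\cap G_{F(x,v)}\subseteq G_v\quad\text{for all }x,v.$$

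**Lemma 2.1.**

(a) *If there is a $G$-map $X\to G/K$, and $V\rightsquigarrow W$ as $K$-representations, then $X$ carries a family $V\to W$.*

(b) *If $V\rightsquigarrow W$ for every isotropy group of $X$, and $\dim_{\mathbb R}X<r$, then $X$ is a union of $r$ invariant open sets, each carrying a family $V\to W$.*

(c) *If $X$ is a union of $r$ invariant open sets, each carrying a family $V\to W$, then $X$ carries a family $nV\to nW\oplus rV$ for every $n$.*

(d) *If $S(E)$ carries a family $V\to W$ and there is a $G$-map $p:S(V)\to S(E)$, then $V\rightsquigarrow W\oplus E$.*

*Proof.* (a) Let $f$ be the $K$-isovariant map. If $x$ maps to $gK$, put $F(x,v)=gf(g^{-1}v)$. This is a family because $G_x\subseteq gKg^{-1}$.

(b) By (a), tubes around orbits carry families. The space $X/G$ is a finite union of locally closed manifolds of dimension less than $r$, so its covering dimension is less than $r$. Hence the cover by images of tubes has a refinement consisting of $r$ collections of pairwise disjoint open sets (Ostrand's theorem; see [E]). Take the preimage of the union of each collection.

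(c) Let $F_1,\dots,F_r$ be the families, and let $\varphi_1,\dots,\varphi_r$ be an invariant partition of unity subordinate to the cover. Put $s_0=0$, $s_a=n(\varphi_1+\dots+\varphi_a)$ and $c_i=i-\frac12$ for $1\le i\le n$. Define
$$w_{ai}(x)=\max\{0,\ \min\{c_i-s_{a-1}(x),\ s_a(x)-c_i\}\}.$$
The support of $w_{ai}$ lies in the support of $\varphi_a$. Send $(x,v_1,\dots,v_n)$ to $(y_1,\dots,y_n,z_1,\dots,z_r)$, where
$$y_i=\sum_a w_{ai}(x)F_a(x,v_i),\qquad z_a=\sum_i\max\{0,\,1-|c_i-s_a(x)|\}\,v_i .$$
This map is continuous and equivariant.

Fix $x$ and $i$. If $s_{a-1}(x)<c_i<s_a(x)$ for some $a$, then $y_i$ is a positive multiple of $F_a(x,v_i)$. Otherwise $c_i=s_a(x)$ for some $a$, and then $z_a=v_i$. In both cases, an element of $G_x$ that fixes the output fixes $v_i$.

(d) For $v\in S(V)$ and $t\ge0$, send $tv$ to $t\,(F(p(v),v),\,p(v))$. ∎

The important point in (c) is that the error $rV$ does not depend on $n$.

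Write $V\preceq W$ if there is a representation $U$ with the following property: for every $\delta>0$ there are integers $n\ge1$ and $0\le j\le\delta n$ such that $nV\rightsquigarrow nW\oplus jU$. This relation is preserved by sums and pullbacks. For $t\geq 1$, it holds for $(V,W)$ if and only if it holds for $(tV,tW)$.

It also depends only on $W-V$. To see this, suppose $n(V\oplus Z)\rightsquigarrow n(W\oplus Z)\oplus jU$. Applying this map $t$ times, reusing the summand $nZ$, gives
$$tnV\rightsquigarrow tnW\oplus tjU\oplus nZ .$$
The last summand is negligible for large $t$. So $V\oplus Z\preceq W\oplus Z$ implies $V\preceq W$.

We thus obtain a convex cone
$$C(G)=\{q(W-V): q\in\mathbb Q_{>0},\ V\preceq W\}\subseteq R_{\mathbb Q}(G).$$
It contains all $\alpha\ge0$. It also contains all rational multiples of the trivial representation, since $\mathbb C\to0$ is isovariant.

**Lemma 2.2.** *If $\alpha\in C(G)$ and $\dim\alpha<\dim\alpha^G$, then $V\rightsquigarrow W$ for some $V,W$ with $V^G=W^G=0$ and $\dim V>\dim W$.*

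*Proof.* For small $\delta$, the definition of $\preceq$ gives an isovariant map violating (1). Restrict it to the complement of the fixed subspace in the source, and project away the fixed subspace in the target. ∎

**Proposition 2.3.** *Suppose there is a representation $E$ with $G$-maps $S(nV)\to S(E)$ for all $n$. If $V\preceq W$ for every isotropy group of $S(E)$, then $V\preceq W$ for $G$.*

*Proof.* There are finitely many isotropy types in $S(E)$, so one $G$-representation $U$ serves for all of them. Given $\delta$, take common multiples to find $a$ and $j\le\delta a$ with $aV\rightsquigarrow aW\oplus jU$ for all these isotropy groups. With $r=2\dim E$, Lemma 2.1(b)–(d) gives
$$baV\rightsquigarrow baW\oplus bjU\oplus raV\oplus E$$
for every $b$. For large $b$, the error is contained in $\lfloor\delta ba\rfloor$ copies of $U\oplus V\oplus E$. ∎

## 3. Detection on proper subgroups

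The use of self-maps of degree zero goes back to Conner and Floyd [CF]. The sphere maps in this section are variants of constructions of Oliver [O] and Bartsch [Ba]. We give proofs because we need a target that is independent of the source.

**Lemma 3.1.** *Let $V\neq0$ be a representation. Suppose that for every subgroup $K$ with $V^K\ne0$ and every prime $p$, there is a proper subgroup $L$ with $p\nmid\chi((G/L)^K)$. Then there is a representation $E$ with $E^G=0$ and with $G$-maps $S(nV)\to S(E)$ for all $n$.*

*Proof.* Let $K$ run over the finitely many isotropy types of the spheres $S(nV)$. By hypothesis, $\sum_L n_L\chi((G/L)^K)=1$ for some integers $n_L$ and finitely many proper subgroups $L$. Choose closed manifolds $M_L$, not necessarily connected, with $\chi(M_L)=n_L$. Then
$$Y_K=\coprod_L G/L\times M_L\quad\text{satisfies}\quad\chi(Y_K^K)=1 .$$

Each $G/L$ embeds in a sphere $S(A)$ with $A^G=0$: embed it in a representation and discard the trivial summand. Embed $M_L$ in some $S(\mathbb C^j)$. Then $(x,y)\mapsto(x,x\otimes y)/\sqrt2$ embeds $G/L\times M_L$ in $S((j+1)A)$. Taking direct sums, we embed every $Y_K$ with positive codimension in one sphere $S(E)$ with $E^G=0$.

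We now define a $G$-map $g_K:S(E)\to S(E)$. For small $\eta$, a point at distance $t\in(0,2\eta]$ from $Y_K$ is uniquely of the form $(\cos t)y+(\sin t)\nu$, where $y\in Y_K$ and $\nu$ is a unit normal vector. Send this point to
$$(\cos\theta(t))\,y-(\sin\theta(t))\,\nu .$$
Here $\theta=0$ on $[0,\eta]$, and $\theta$ increases linearly to $\pi-2\eta$ on $[\eta,2\eta]$. Let $g_K$ be the identity on $Y_K$ and the antipodal map outside the tube.

The map $g_K$ is continuous, and its fixed set is $Y_K$. Its restriction to the odd-dimensional sphere $S(E^K)$ is, near $Y_K^K$, a retraction onto $Y_K^K$. So its fixed point index is $\chi(Y_K^K)=1$. The Lefschetz–Hopf theorem [D, Ch. VII] gives $1-\deg g_K^K=1$. Hence $g_K^K$ is nullhomotopic.

Construct $S(nV)\to S(E)$ one cell at a time. Before extending over a cell $G/K\times D^j$, compose the map already constructed with $g_K$. This kills the obstruction. ∎

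**Proposition 3.2.** *Suppose $G_s\ne1$. There is a finite set $\mathcal K$ of proper subgroups of $G$ with the following property. If $\alpha\in R_{\mathbb Q}(G)$ satisfies $\alpha^{G_s}\ge0$, and $\alpha|_K\in C(K)$ for all $K\in\mathcal K$, then $\alpha\in C(G)$.*

*Proof.* **Step 1.** *There is a representation $\Theta$ such that $\Theta^K\ne0$ if and only if $K\not\supseteq G_s$.*

Write $\mathfrak g=\mathfrak z\oplus\mathfrak s$, where $\mathfrak z$ is the centre and $\mathfrak s$ is the Lie algebra of $G_s$. By Jordan's theorem, there is $J$ such that every finite subgroup of $O(\mathfrak s)$ has an abelian normal subgroup of index at most $J$. The irreducible representations of such a group have dimension at most $J$.

Choose $j$ so that, for every nonzero ideal $\mathfrak b\subseteq\mathfrak s$, the representation $\mathfrak b_{\mathbb C}^{\otimes j}$ has a $G_s$-irreducible summand of dimension greater than $J$. Large $j$ works, by taking tensor powers of highest weight vectors. Put $A=\mathfrak s_{\mathbb C}\oplus\mathfrak s_{\mathbb C}^{\otimes j}$, and let $\Theta$ be the complement of $\operatorname{End}(A)^{G_s}$ in $\operatorname{End}(A)$.

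Let $K\not\supseteq G_s$. It suffices to find a $K$-invariant subspace of $A$ that is not $G_s$-invariant, since its orthogonal projector then has a nonzero component in $\Theta^K$. Let $\mathfrak p$ be the projection of $\mathfrak k$ to $\mathfrak s$. Then $\mathfrak p\ne\mathfrak s$, since otherwise $[\mathfrak k,\mathfrak k]=\mathfrak s$.

If $\mathfrak p$ is not an ideal, use $\mathfrak p_{\mathbb C}$. If it is an ideal, then $K$ acts on the complementary ideal $\mathfrak b\neq 0$ through a finite group. So $\mathfrak b_{\mathbb C}^{\otimes j}$ is a sum of $K$-invariant subspaces of dimension at most $J$, and these cannot all be $G_s$-invariant.

**Step 2.** *The representation $\Theta$ satisfies the hypothesis of Lemma 3.1.*

Fix $K\not\supseteq G_s$ and a prime $p$. Consider the subgroups $L\supseteq K$ such that $\Theta^L\ne0$ and $\chi(Y^L)\equiv\chi(Y^K)\pmod p$ for all closed smooth $G$-manifolds $Y$. Along a chain of subgroups, the fixed subspaces of any representation stabilize, and hence so do the fixed sets in any $Y$. So the closure of the union of a chain of such subgroups is again one. By Zorn's lemma there is a maximal one, $L$. It is proper because $\Theta^L\neq0$.

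Suppose $L'/L\subseteq N_G(L)/L$ has order $p$. Then $L'\not\supseteq G_s$, because $G_s$ is connected. Also $\chi(Y^{L'})\equiv\chi(Y^L)\pmod p$ for all $Y$. This contradicts maximality. So $N_G(L)/L$ is finite of order prime to $p$, and
$$\chi((G/L)^K)\equiv\chi((G/L)^L)=|N_G(L)/L|\not\equiv0\pmod p .$$

**Step 3.** Let $E$ be given by Lemma 3.1 for $\Theta$, and let $\mathcal K$ represent the isotropy types of $S(E)$. Write a positive multiple of $\alpha$ as $W-V$, where $V$ and $W$ have no common summand. Then $V^{G_s}=0$.

For each isotropy group $K$ of $S(nV)$, the sphere $S(n'\Theta)^K$ is at least $(2n'-2)$-connected. So for large $n'$ there are $G$-maps $S(nV)\to S(n'\Theta)\to S(E)$. Apply Proposition 2.3. ∎

## 4. Compressing the spheres of a toral group

Let $H$ be toral, and put $T=H_0$ and $Q=H/T$. There is a finite subgroup $\Gamma$ with $H=T\Gamma$. Indeed, the extension class in $H^2(Q;T)$ is killed by $|Q|$, so it comes from the $|Q|$-torsion of $T$.

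Call a subgroup $K$ *small* if it is finite or if $KT\ne H$.

For toral groups a fixed target sphere need not exist, but we can keep its dimension bounded. Nagasaki [N5] used power maps in a similar way to kill obstructions for $S^1\times C_p$.

**Proposition 4.1.** *Suppose $T\ne1$, and let $\rho$ be a faithful irreducible representation of $H$ with $\dim\rho>1$. There is an integer $c$ such that for every $\ell$ there is an $H$-map $S(\ell\rho)\to S(E)$, where $\dim E\le c$ and every normal subgroup $K$ with $E^K\ne0$ is small. In particular $E^H=0$.*

*Proof.* Write characters of $T$ additively. The weights of $\rho$ form the $Q$-orbit of a character $\lambda$, and their common kernel is trivial. For a character $\nu$, put
$$I(\nu)=\operatorname{Ind}_T^H\nu=\{u:H\to\mathbb C\mid u(ht)=\nu(t)^{-1}u(h)\}.$$
This representation has dimension $|Q|$. Taking pointwise $M$-th powers and normalizing gives an $H$-map $S(I(\nu))\to S(I(M\nu))$.

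**Step 1.** *There is a finite-dimensional $Q$-CW complex $P$ such that $P^Q=\emptyset$ and $P^R$ is nonempty and $\mathbb Q$-acyclic for every proper subgroup $R$.*

Treat the conjugacy classes of proper subgroups $R$ in order of decreasing size, keeping the complex countable. Attaching a cell of type $Q/R$ adds a free orbit of cells to $P^R$, for the group $W_R=N_Q(R)/R$. It does not change the fixed sets already treated.

First make $P^R$ an $(e-1)$-connected complex of dimension at most $e$, for some $e\ge2$. Next attach countably infinitely many orbits of $e$-cells by constant maps. Every simple $\mathbb Q[W_R]$-module now has countably infinite multiplicity in $H_e(P^R;\mathbb Q)$, so this module is free. By the Hurewicz theorem it has a basis of spherical classes. Attach orbits of $(e+1)$-cells along this basis. This completes Step 1.

Let $\varepsilon$ be the reduced regular representation of $Q$. Since $\varepsilon^R\ne0$ for proper $R$, there is a $Q$-map $P\to S(a\varepsilon)$ for some $a$.

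**Step 2.** *The target spaces.*

Let $Z=(T^Q)_0$, and let $N$ range over the multiples of $|\Gamma|$. If $Z=T$, put $O_N=\emptyset$ and $E_N=a\varepsilon\oplus I(N\lambda)$. If $Z\ne T$, put
$$T_N=\{t\in T:t^N\in Z\},\qquad O_N=H/\Gamma T_N\cong T/T_N,$$
$$\mu=|Q|\lambda-\sum_{q\in Q}q\lambda,\qquad E_N=a\varepsilon\oplus I(N\lambda)\oplus I(N\mu).$$
In the second case $\mu\ne0$, since otherwise $T$ would act on $\rho$ by scalars and be central. Also $\mu$ is trivial on $Z$, so $N\mu$ is trivial on $T_N\supseteq\Gamma\cap T$. The function $\gamma t\mapsto(N\mu)(t)^{-1}$ is therefore a nonzero $\Gamma T_N$-fixed vector of $I(N\mu)$. It defines an $H$-map $O_N\to S(I(N\mu))$.

In both cases we get an $H$-map from the join
$$X_N=P*S(I(N\lambda))*O_N\longrightarrow S(E_N).$$
The power maps and the projections $O_N\to O_{NM}$ make the $X_N$ a directed system under divisibility. Put $c=(a+2)|Q|$, so that $\dim E_N\le c$.

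**Step 3.** *Suppose $\rho^K\neq0$. Then $X_N^K$ is nonempty for sufficiently divisible $N$, and every map from a sphere to $X_N^K$ becomes nullhomotopic in some $X_{N'}^K$.*

First suppose $KT\ne H$. Let $N$ be divisible by $|K/K_0|$. Evaluation at double coset representatives identifies $I(N\lambda)^K$ with $\mathbb C^e$. Here $e$ is the number of double cosets $KhT$ for which $\lambda$ is trivial on $h^{-1}K_0h$. We have $e\ge1$ because $\rho^{K_0}\neq0$. The $M$-th power map has degree $M^e$ on $S(\mathbb C^e)$.

Now $X_N^K$ is the $2e$-fold suspension of the $\mathbb Q$-acyclic space $P^K*O_N^K$. So it is simply connected, and its reduced integral homology is torsion. The map to $X_{NM}^K$ factors through a self-map that multiplies reduced homology by $M^e$. Thus every reduced homology class dies in the system. The mapping telescope along a cofinal sequence is simply connected and acyclic, hence weakly contractible. This proves the claim in the first case.

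Now suppose $KT=H$. Then $K_0$ is normal in $H$ and $\rho^{K_0}\ne0$. Since $\rho$ is faithful and irreducible, $K$ is finite. If $T$ were central, $K$ itself would be normal, hence trivial. Then $H=T$, contradicting $\dim\rho>1$. So $Z\ne T$.

The group $K$ acts on $O_N=T/T_N$ by affine maps, whose linear parts give the action of all of $Q$. The colimit $T/\bigcup_N T_N$ is a rational vector space, so the barycentre of a $K$-orbit is a fixed point. Since $K$ is finite, it follows that $O_N^K\ne\emptyset$ for sufficiently divisible $N$.

The difference of two points of $O_N^K$ is $Q$-invariant. The norm $t\mapsto\prod_q qt$ maps $T$ into $Z$, so this difference is killed by $|Q|$. Hence the two points have the same image in $O_{N|Q|}$. For suitable $N'$, the map $X_N^K\to X_{N'}^K$ therefore factors through a join with a point, which is contractible. This proves Step 3.

**Step 4.** Construct an $H$-map $S(\ell\rho)\to X_N$ one cell at a time, using Step 3 and increasing $N$ at each cell. Take $E=E_N$.

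It remains to check the condition on normal subgroups. Let $K$ be normal, with $KT=H$ and $E^K\ne0$. We must show that $K$ is finite. Note that $\varepsilon^K=0$.

Suppose that the summand $I(N\mu)$ is present and $I(N\mu)^K\neq0$. The group $H$ acts on this subspace through the abelian group $H/K$. So some conjugate of $N\mu$ extends to a character of $H$ and is $Q$-invariant. Since $\sum_q q\mu=0$, this forces $\mu=0$, a contradiction.

Hence $I(N\lambda)^K\ne0$. The normal torus $K_0$ then lies in the kernel of one conjugate of $\lambda$, and therefore of all. So $K_0=1$. ∎

**Proof of Theorem C.** By the results of [Ba] and [N5] quoted in the introduction, we need only show that a nonabelian toral group $H$ with $T\ne1$ lacks the property.

Choose irreducible representations $\sigma$ and $\tau$ with $\dim\sigma>1$ and $\tau|_T$ nontrivial. At least one of $\sigma$, $\tau$, $\sigma\otimes\tau$ is irreducible, has dimension greater than one, and is nontrivial on $T$. Apply Proposition 4.1 to the image of $H$ in this representation, and pull back to $H$. ∎

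## 5. Adams operations for toral groups

Let $H=T\Gamma$ as above, and let $m\equiv1\pmod{|\Gamma|}$. Then $\phi_m(t\gamma)=t^m\gamma$ is a well-defined endomorphism of $H$. Every element $t\gamma$ is $T$-conjugate to some $t'\gamma$ with $t'\in(T^\gamma)_0$, and $(t'\gamma)^m=\phi_m(t'\gamma)$. So $\phi_m(h)$ is conjugate to $h^m$ for all $h$. Therefore
$$\psi^m\rho=\rho\circ\phi_m \tag{3}$$
is an actual representation.

Fix $k\ge1$. Call $\mathbf m=(m_1,\dots,m_k)$ *$N$-admissible* if the $m_i$ are pairwise coprime, greater than $1$, and congruent to $1$ modulo $N$. Such tuples exist for every $N$. For a representation $\rho$ of any group, put
$$\Psi_{\mathbf m}(\rho)=\rho+\sum_{i=1}^k\psi^{m_i}\rho-k\rho .$$
This expression is additive in $\rho$ and commutes with pullback.

**Proposition 5.1.** *Let $H$ be toral, let $\rho$ be a representation, and let $\delta>0$. There are $n,N\ge1$ and a representation $U$ with $\dim U\le\delta n$ such that, for every $N$-admissible $\mathbf m$,*
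$$nV\rightsquigarrow nW\oplus U,\qquad\text{where } V=k\rho,\quad W=\rho\oplus\bigoplus_i\psi^{m_i}\rho .$$
*In particular, $\Psi_{\mathbf m}(\rho)+U/n\in C(H)$.*

*Proof.* We always take $N$ divisible by $|\Gamma|$. We may replace $(n,U)$ by $(jn,jU)$, and $N$ by a multiple. So finitely many instances of the statement can be given the same $n$ and $N$.

Induct on $H$. By additivity we may assume that $\rho$ is irreducible. By passing to the image, we may assume that it is faithful. If $H$ is finite, then $\psi^{m_i}\rho\cong\rho$ and $V\subseteq W$. If $\dim\rho=1$, use (2).

In the remaining case Proposition 4.1 applies and gives an integer $c$. Put $\eta=\delta/5$ and $d=\dim V$. Irreducible representations of $H$ have dimension at most $|Q|$. So any representation $U$ of a subgroup is contained in an $H$-representation of dimension at most $|Q|\dim U$. We make three choices in order, all independent of $\mathbf m$.

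1. Apply the induction hypothesis to the finitely many proper subgroups containing $T$. This gives $a$, $N_1$ and an $H$-representation $U_1$ with $\dim U_1\le\eta a$, such that
$$aV\rightsquigarrow aW\oplus U_1 \tag{4}$$
for every subgroup $K$ with $KT\ne H$ and every $N_1$-admissible $\mathbf m$.

2. Choose integers $q\ge2d/\eta$ and $\ell\ge(2qad+1)c/\eta$. Let $S(\ell V)\to S(E)$ be given by Proposition 4.1. Taking joins gives maps $S(b\ell V)\to S(bE)$ for all $b$. The spheres $S(bE)$ have finitely many isotropy types in total. Let $N_2$ be a common multiple of the orders of the finite ones, and let $K_1,\dots,K_s$ represent those that are not small.

3. By Proposition 4.1, each normalizer $N_H(K_i)$ is proper. Apply the induction hypothesis to these normalizers. This gives $a'$, $N_3$ and an $H$-representation $U_2$ with $\dim U_2\le\eta a'$, such that
$$a'V\rightsquigarrow a'W\oplus U_2 \tag{5}$$
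for each $N_H(K_i)$ and every $N_3$-admissible $\mathbf m$.

Put $N=|\Gamma|N_1N_2N_3$. Let $b$ be a positive multiple of $qaa'$ with $b\ge qsa'd/\eta$. Put $n=b\ell$, $n'=n/q$ and $X=S(bE)$. Now let $\mathbf m$ be $N$-admissible.

Let $X'\subseteq X$ be the set of points with small isotropy. It is open, because subgroups of small groups are small. Relation (4) holds for all its isotropy groups; for the finite ones, this is because $V\subseteq W$. By Lemma 2.1(b) and (c), $X'$ carries a family
$$n'V\to n'W\oplus(n'/a)U_1\oplus2bcaV .$$

The points of orbit type $(K_i)$ form an invariant submanifold of $X$. It maps equivariantly to $H/N_H(K_i)$, by sending a point with stabilizer $hK_ih^{-1}$ to $hN_H(K_i)$. This map extends to an invariant tubular neighbourhood. Let $X''$ be the union of these $s$ neighbourhoods. By (5) and Lemma 2.1(a) and (c), $X''$ carries a family
$$n'V\to n'W\oplus(n'/a')U_2\oplus sa'V .$$

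So both $X'$ and $X''$ carry families $n'V\to n'W\oplus U'$, where
$$U'=(n'/a)U_1\oplus(n'/a')U_2\oplus(2bca+sa')V .$$
Apply Lemma 2.1(c) to $X=X'\cup X''$ with $q$ copies, and then apply Lemma 2.1(d). We obtain $nV\rightsquigarrow nW\oplus U$ with $U=qU'\oplus2n'V\oplus bE$. Finally,
$$\frac{\dim U}{n}\le2\eta+\frac{2d}{q}+\frac{(2qad+1)c}{\ell}+\frac{qsa'd}{b\ell}\le5\eta=\delta. \qquad ∎$$

## 6. Descent from toral subquotients

For $\beta\in R_{\mathbb Q}(G)$ and a subgroup $H$, write
$$\beta[H]=(\beta|_H)^{H_s}\in R_{\mathbb Q}(H/H_s).$$
The group $H/H_s$ is toral.

We compute $\beta[H]$ inside the normalizer of a torus. Choose a maximal torus $T_H$ of $H_s$ and a system of positive roots. Let $\mathfrak n$ be the sum of the positive root spaces, and let $B_H\subseteq H$ be the stabilizer of the pair $(T_H,\mathfrak n)$. The group $H_s$ acts transitively on such pairs, with stabilizer $T_H$. So $B_H/T_H=H/H_s$, and $B_H$ is toral. Put $\Delta_H=\sum_i(-1)^i\Lambda^i\mathfrak n^*\in R(B_H)$. Then
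$$\beta[H]=(\beta|_{B_H}\cdot\Delta_H)^{T_H}. \tag{6}$$

To prove (6), we use Kostant's theorem [K]. For an irreducible $H_s$-module $M$ of highest weight $\lambda$, the weights of $H^i(\mathfrak n;M)$ are $w(\lambda+\varrho)-\varrho$. Here $w$ runs over the Weyl group elements of length $i$, and $\varrho$ is half the sum of the positive roots. The weight $0$ occurs only for $\lambda=0$ and $i=0$. So, for any $H$-representation $M$, the complex $\operatorname{Hom}(\Lambda^\bullet\mathfrak n,M)^{T_H}$ of $B_H$-representations has cohomology $M^{H_s}$, concentrated in degree zero. Taking Euler characteristics gives (6).

**Lemma 6.1.** *For every representation $\rho$ of $G$ there is $N$ such that, for all $m>1$ with $m\equiv1\pmod N$,*
$$(\psi^m\rho)[G]\ge0\qquad\text{and}\qquad\dim(\psi^m\rho)^G\ge\dim\rho^{B_G}.$$

*Proof.* For suitable $N$, equation (3) gives $\psi^m\rho|_{B_G}=\rho\circ\phi_m$. All its $T_G$-weights are divisible by $m$. The weights of $\Lambda^i\mathfrak n^*$ for $i>0$ are nonzero. Taking $N$, and hence $m$, large, none of them is divisible by $m$. So (6) gives $(\psi^m\rho)[G]=(\rho\circ\phi_m)^{T_G}$. This is an actual representation, and its fixed subspace contains $\rho^{B_G}$. ∎

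**Proposition 6.2.** *For every $G$ there is a finite list of subgroups $H_1=G,H_2,\dots,H_t$, possibly with repetitions, with the following property. Given $\rho$, $k$ and $\delta>0$, there are $N$ and elements $0\le U_j\in R_{\mathbb Q}(H_j/(H_j)_s)$ with $\dim U_j\le\delta$, such that*
$$\Psi_{\mathbf m}(\rho)+\beta\in C(G)$$
*whenever $\mathbf m$ is $N$-admissible and $\beta\in R_{\mathbb Q}(G)$ satisfies $\beta[H_j]\ge U_j$ for all $j$.*

*Proof.* Induct on $G$. If $G$ is toral, take the list consisting of $G$ and use Proposition 5.1. Otherwise take $G$ followed by the lists for the groups $K\in\mathcal K$ of Proposition 3.2.

Write $\rho=\rho_0\oplus\rho_1$, where $\rho_0=\rho^{G_s}$. Throughout, $N$ is sufficiently divisible and $\mathbf m$ is $N$-admissible. Proposition 5.1 for $G/G_s$ gives $0\le U_1\in R_{\mathbb Q}(G/G_s)$ with $\dim U_1\le\delta/2$ and
$$\Psi_{\mathbf m}(\rho_0)+U_1\in C(G). \tag{7}$$
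The induction hypothesis for the representations $\rho_1|_K$, with $\delta/2$, gives elements $U_j'$ for $j\ge2$. Put $U_j=U_j'+U_1|_{H_j}$. This makes sense because $(H_j)_s\subseteq G_s$.

Let $\beta$ be as in the statement, and put $\alpha=\Psi_{\mathbf m}(\rho_1)+\beta-U_1$. For $j\ge2$ we have $(\beta-U_1)[H_j]\ge U_j'$. Hence $\alpha|_K\in C(K)$ for all $K\in\mathcal K$. Since $\rho_1[G]=0$, Lemma 6.1 gives
$$\alpha[G]=\sum_i(\psi^{m_i}\rho_1)[G]+(\beta[G]-U_1)\ge0 .$$
So $\alpha\in C(G)$ by Proposition 3.2. Adding (7) finishes the proof. ∎

It remains to find such a $\beta$ of small dimension. The $U_j$ may have very large weights, so an actual representation containing them may be very large. We use a virtual representation instead.

**Lemma 6.3.** *Given subgroups $H_1,\dots,H_t$ of $G$, there is $c>0$ with the following property. For any elements $0\le U_j\in R_{\mathbb Q}(H_j/(H_j)_s)$, there is $\beta\in R_{\mathbb Q}(G)$ with $\beta[H_j]\ge U_j$ for all $j$ and $\dim\beta\le c\sum_j\dim U_j$.*

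*Proof.* By embedding $G$ in a unitary group, we may assume $G=U(d)$. Let $D$ be the diagonal torus. Write $T_j,B_j,\Delta_j$ for $T_{H_j},B_{H_j},\Delta_{H_j}$.

Let $A_j$ consist of the elements of $B_j$ that act by a scalar on each weight space of $(B_j)_0$ in $\mathbb C^d$. This is an abelian normal subgroup of $B_j$ containing $(B_j)_0$. After conjugating each $H_j$ separately, we may assume $A_j\subseteq D$.

Let $M$ be a common multiple of the numbers $|\pi_0B_j|$. Let $R_0$ be the representation of $U(d)$ whose character is the Schur polynomial
$$\prod_{i<l}\frac{x_i^M-x_l^M}{x_i-x_l}.$$
This character vanishes on $B_j\setminus A_j$. Indeed, suppose it is nonzero at $b\in B_j$. Then distinct eigenvalues of $b$ have distinct $M$-th powers. So $b$ is a polynomial in $b^M\in(B_j)_0$, and therefore $b\in A_j$.

By linearity, it suffices to prove a uniform bound when one $U_j$ is irreducible and the others are zero. Suppose there is no such bound. Then for some index, say $j=1$, there is a sequence of irreducible representations $\tau_n$ of $B_1/T_1$ for which the required dimension tends to infinity.

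Choose a character $\chi_n$ of $A_1$ contained in $\tau_n$, and extend it to a weight $\nu_n$ of $D$. Pass to a subsequence, and reindex, so that for each $j$ and each permutation $w\in\mathfrak S_d$, the sequence $(w\nu_n)|_{T_j}$ is either constant or eventually leaves every finite set. Choose a representation $R_1$ of $U(d)$ with $R_1[H_1]\ge\tau_1$. Put
$$R=R_0\otimes R_0^*\otimes R_1,\qquad \gamma_n=\sum_{w\in\mathfrak S_d}e^{w(\nu_n-\nu_1)}\in R(U(d)),\qquad\beta_n=\gamma_nR .$$
Then $R\supseteq R_1$, and $\dim\beta_n=d!\dim R$ is independent of $n$.

The character of $\beta_n\Delta_j$ on $B_j$ vanishes outside $A_j$. Therefore
$$[B_j:A_j]\,\beta_n\Delta_j=\operatorname{Ind}_{A_j}^{B_j}\big((\gamma_nR\Delta_j)|_{A_j}\big).$$
For large $n$, no nonzero $T_j$-weight of $\gamma_n$ is the negative of a weight of $R\otimes\Lambda^\bullet\mathfrak n^*$. Taking $T_j$-invariants and using (6) twice gives
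$$[B_j:A_j]\;\beta_n[H_j]=\operatorname{Ind}_{A_j}^{B_j}\Big((\gamma_n|_{A_j})^{T_j}\cdot R[H_j]\big|_{A_j}\Big).$$
The right side is an actual representation, so $\beta_n[H_j]\ge0$ for all $j$.

For $j=1$, the first factor contains $\chi_n\chi_1^{-1}$ and the second contains $\chi_1$. By Frobenius reciprocity, $\tau_n$ has positive multiplicity in $\beta_n[H_1]$. This multiplicity is an integer, so $\beta_n[H_1]\ge\tau_n$. Since $\dim\beta_n$ is constant, this contradicts the choice of the $\tau_n$. ∎

**Proof of Theorem A.** Let $\rho$ be the complexified Lie algebra of $G_s\ne1$, with the adjoint action of $G$. Then $\rho^G=0$. The sum of the positive coroots is a nonzero vector in $\rho^{B_G}$. Put $k=\dim\rho+2$.

Take the list $H_1,\dots,H_t$ of Proposition 6.2, and its constant $c$ from Lemma 6.3. Apply Proposition 6.2 with $\delta=1/(ct)$. Lemma 6.3 then gives $\beta$ with $\dim\beta\le1$ and $\beta[H_j]\ge U_j$ for all $j$. Since $H_1=G$, we have $\dim\beta^G\ge0$.

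Choose $\mathbf m$ admissible for both Proposition 6.2 and Lemma 6.1. Then $\alpha=\Psi_{\mathbf m}(\rho)+\beta$ lies in $C(G)$, and
$$\dim\alpha\le\dim\rho+1<k\le\sum_{i=1}^k\dim(\psi^{m_i}\rho)^G\le\dim\alpha^G .$$
Lemma 2.2 gives the required isovariant map. The last sentence of the theorem follows because tori are Borsuk–Ulam groups [W]. ∎

## 7. Finite groups

Let $G$ be finite. Call $\alpha\in R_{\mathbb Q}(G)$ *monotone* if $\dim\alpha^H\ge\dim\alpha^K$ whenever $H\lhd K$ has prime index.

An isovariant map $V\to W$ restricts to a $K/H$-isovariant map $V^H\to W^H$. So $W-V$ is monotone, by (1) for groups of prime order. Letting $\delta\to0$ in the definition of $\preceq$, we see that every element of $C(G)$ is monotone. For rational-valued characters the converse holds.

**Proposition 7.1.** *If $\alpha\in R_{\mathbb Q}(G)$ is monotone and has rational-valued character, then $\alpha\in C(G)$.*

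*Proof.* First let $G$ be a $p$-group. We claim that every nontrivial irreducible representation has nonnegative multiplicity in $\alpha$. Such a representation is induced from a nontrivial linear character $\chi$ of a subgroup $L$. Its multiplicity in $\alpha$ equals the multiplicity of $\chi$ in $\alpha|_L$.

Put $H=\ker\chi$, and let $K/H$ be the subgroup of order $p$ in the cyclic group $L/H$. Then $\dim\alpha^H-\dim\alpha^K\ge0$ is the sum of the multiplicities of the faithful characters of $L/H$. These are the Galois conjugates of $\chi$, and they all have the same multiplicity. This proves the claim.

Now induct on $|G|$. After scaling $\alpha$ and changing its trivial summand, write $\alpha=W-V$, where $V$ and $W$ have no common summand and no trivial summand. We may assume $V\neq 0$. Let $O^p(G)$ be the subgroup generated by the elements of order prime to $p$. The claim, applied to $\alpha^{O^p(G)}$ and the $p$-group $G/O^p(G)$, gives $V^{O^p(G)}=0$ for every prime $p$.

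Let $V^K\ne0$, and let $p$ be a prime. Choose a maximal chain $K=L_0\lhd L_1\lhd\dots\lhd L_r=L$ in which each step has index $p$. Then $L\ne G$, since otherwise $K\supseteq O^p(G)$. Moreover,
$$\chi((G/L)^K)\equiv|N_G(L)/L|\not\equiv0\pmod p .$$
So Lemma 3.1 applies to $V$. By induction, $V\preceq W$ for all proper subgroups. Proposition 2.3 gives $V\preceq W$ for $G$. ∎

**Proof of Theorem B.** By Theorem A, and Wasserman's results on tori, extensions and quotients, it suffices to show that a finite group $F$ is a Borsuk–Ulam group if and only if it satisfies (LP).

Suppose (LP) holds and $V\rightsquigarrow W$. Applying (LP) to the real part of the character of $W-V$ gives (1).

Conversely, suppose that $f$ violates (LP). Average $f$ over the maps $g\mapsto g^j$ for $j\in(\mathbb Z/|F|)^\times$. This changes none of the numbers $\bar f(H)$. The invariance conditions and the inequalities are linear with rational coefficients, so we may also take $f$ rational-valued.

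The inner products of $f$ with the irreducible characters are then Galois invariant, hence rational. So $f$ is the character of a monotone element $\alpha\in R_{\mathbb Q}(F)$ with $\dim\alpha<\dim\alpha^F$. By Proposition 7.1 and Lemma 2.2, $F$ is not a Borsuk–Ulam group. ∎

## References

- [Ba] T. Bartsch, *On the existence of Borsuk–Ulam theorems*, Topology 31 (1992), 533–543.
- [Br] G. Bredon, *Introduction to Compact Transformation Groups*, Academic Press, 1972.
- [CF] P. Conner and E. Floyd, *On the construction of periodic maps without fixed points*, Proc. Amer. Math. Soc. 10 (1959), 354–360.
- [D] A. Dold, *Lectures on Algebraic Topology*, Springer, 1972.
- [E] R. Engelking, *Dimension Theory*, North-Holland, 1978.
- [G] J. P. C. Greenlees, *Rational equivariant cohomology theories with toral support*, Algebr. Geom. Topol. 16 (2016), 1953–2019.
- [I] S. Illman, *The equivariant triangulation theorem for actions of compact Lie groups*, Math. Ann. 262 (1983), 487–501.
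- [K] B. Kostant, *Lie algebra cohomology and the generalized Borel–Weil theorem*, Ann. of Math. 74 (1961), 329–387.
- [N1] I. Nagasaki, *The weak isovariant Borsuk–Ulam theorem for compact Lie groups*, Arch. Math. 81 (2003), 348–359.
- [N2] I. Nagasaki, *A note on the weak isovariant Borsuk–Ulam theorem*, Studia Humana et Naturalia 48.
- [N3] I. Nagasaki, *Some results on the isovariant Borsuk–Ulam constants*, RIMS Kôkyûroku 2016 (2017), 201–205.
- [N4] I. Nagasaki, *Zero weight spaces of irreducible representations and a new estimate of the isovariant Borsuk–Ulam constant for SU(3)*, Kyoto Prefectural University of Medicine repository.
- [N5] I. Nagasaki, *The existence of $S^1\times C_p$-maps between representation spheres and its applications*, arXiv:2410.07570.
- [NU] I. Nagasaki and F. Ushitaki, *On Borsuk–Ulam groups*, RIMS Kôkyûroku 1816.
- [O] R. Oliver, *Smooth compact Lie group actions on disks*, Math. Z. 149 (1976), 79–96.
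- [S1] T. Sumi, *A sufficient condition for a finite group to be a Borsuk–Ulam group*, RIMS Kôkyûroku 2098.
- [S2] T. Sumi, *Alternating groups and Borsuk–Ulam groups*, RIMS Kôkyûroku 2135.
- [W] A. G. Wasserman, *Isovariant maps and the Borsuk–Ulam theorem*, Topology Appl. 38 (1991), 155–161.
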